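\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Bl}{\mathrm{Bl}}
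\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Blow-ups of divided log spaces along arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park constructed the blow-up of a divided log space along a closed subspace when both are log smooth over a base. We treat arbitrary closed immersions. We give a necessary and sufficient condition for a blow-up of finite type to exist, and we show that in the excellent case every blow-up is of finite type. If the ambient space is log smooth over a t-flat base, for example a scheme or a log regular scheme, then every center has a proper blow-up. Over any other base, some log smooth space contains a center with no blow-up.
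\end{abstract}
\maketitle

\section{Introduction}

In Park's category of divided log spaces \cite{Park}, log blow-ups are invertible and every closed immersion $\cZ\to\cX$ is locally strict. The blow-up $\Bl_\cZ\cX$ is defined as the final space over $\cX$ on which $\cZ$ becomes an \emph{effective log Cartier divisor}, that is, a Cartier divisor that stays Cartier under log smooth base change. The main theorem of that paper, \cite[Theorem 9.12]{Park}, says that $\Bl_\cZ\cX$ exists if $\cX$ and $\cZ$ are both log smooth over a common base. It is then locally the ordinary blow-up.

This article drops both smoothness assumptions. The difficulty is that log blow-ups are not flat, so they can create new components inside the exceptional divisor. One can discard these and repeat, but the process need not stop. In fact the blow-up can fail to exist, and it can exist without being proper (Example \ref{examples}).

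Our main result, Theorem \ref{main}, tells these cases apart. After localizing and taking an ordinary blow-up and a subdivision, any closed immersion is replaced by a locally principal subscheme $Z$ of a \emph{static} log scheme $X$. Static means that the monoids $\ol\cM_{X,x}$ are free, say of rank $r(x)$, and that $\depth\cO_{X,x}\geq r(x)-1$ for all $x$. Equality holds at finitely many points, which we call \emph{critical}.

Suppose first that $X$ is excellent. Let $N$ be the disjoint union of the normalized closures of the associated and the critical points of $X-Z$. From the components given by critical points, remove the closures of those irreducible components of log strata that lie over $Z$. Call the remaining open subscheme $N^\circ$. We prove the following.
\begin{enumerate}
\item The blow-up exists if and only if the projection $N^\circ\times_XN^\circ\to N^\circ$ is finite. It is then of finite type. It exists and is proper if and only if $N^\circ=N$.
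\item Without excellence, a blow-up of finite type (resp.\ a proper blow-up) exists if and only if the corresponding condition holds for the complete local rings of $X$.
\end{enumerate}
Blow-ups that are not of finite type can therefore occur only over non-excellent schemes. We do not classify these.

We also find exactly when the hypothesis on the center in Park's theorem can be deleted (Theorem \ref{allcenters}). A base is \emph{t-flat} if it is covered by static log schemes without critical points. Noetherian schemes with trivial log structure and log regular schemes are t-flat.
\begin{enumerate}
\item[(3)] Every closed subspace of every log smooth space over a given base has a blow-up if and only if the base is t-flat. All these blow-ups are then proper.
\end{enumerate}
This statement assumes neither excellence nor finite type.

\subsection*{Organization of the article}
Section \ref{sec:static} studies critical points, and Section \ref{sec:cartier} uses them to detect effective log Cartier divisors. In Section \ref{sec:branches}, we define $N^\circ$. In Section \ref{sec:strict}, we show that a blow-up, when it exists, is represented by a strict morphism. Section \ref{sec:proper} treats proper blow-ups by bounding torsion uniformly over all subdivisions. The main theorem is proved in Section \ref{sec:existence} and applied in Section \ref{sec:applications}. The appendix proves the flattening theorem that we use.

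\subsection*{Related work}
The notion of t-flatness is due to Gabber, see \cite{GR,Tho2}. Theorem \ref{flattening} is due to Gabber and Thompson \cite{Tho}. We learned its history from Dell, Hu, Kennedy-Hunt, Manali Rahul and Schimpf \cite{DHKMS}, who introduced the word ``static'' and developed the theory of static sheaves over a field, including their good behavior under subdivisions. The existence of blow-ups in the t-flat case is a fairly direct consequence of that theorem; most of our work concerns spaces with critical points. The use of $\Ext$ in Proposition \ref{finiteness} is modeled on Grothendieck's finiteness theorem \cite[Expos\'e VIII]{SGA2}. Lemma \ref{ZMT} uses the argument of the local form of Zariski's main theorem \cite[(37.4)]{Nag}.

\subsection*{Notation and conventions}
We use the setting of \cite{Park}. Log schemes are fs, noetherian and of finite dimension, with Zariski log structures, and $h_X$ is the divided log space of $X$. A scheme over a log scheme is given the pulled-back log structure. We keep the letter $Z$ for the preimages of a closed subscheme $Z$.

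A \emph{charted} log scheme is a log scheme $X$ with a strict morphism to the toric log scheme $\T_\Delta$ of a finite smooth fan. Subdivisions $\Sigma$ of $\Delta$ are always smooth. We put $X_\Sigma:=X\times_{\T_\Delta}\T_\Sigma$ and write $\cF_\Sigma$ for the pullback of a sheaf $\cF$. A statement holds \emph{for $\Sigma\gg0$} if it holds for all refinements of some subdivision. We use the following facts, in which $X$ is charted.
\begin{enumerate}
\item[(P1)] We have $\Hom(h_X,h_Y)=\colim_\Sigma\Hom(X_\Sigma,Y)$, and $h$ preserves fiber products \cite[2.17, 2.18]{Park}.
\item[(P2)] Every divided log space has a finite open cover by spaces $h_X$. For $\Sigma\gg0$, a given open (resp.\ closed) subspace of $h_X$ comes from an open (resp.\ strict closed) subscheme of $X_\Sigma$, and a given dividing Zariski cover of $X$ pulls back to a Zariski cover of $X_\Sigma$ \cite[2.9, 3.5, 4.10, 6.7]{Park}.
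\item[(P3)] For any $Y\to X$, the morphism $Y\times_XX_\Sigma\to X_\Sigma$ is exact for $\Sigma\gg0$. See \cite[Theorem III.2.6.7]{Ogus} and the proof of \cite[2.9]{Park}.
\item[(P4)] Blow-ups commute with restriction to open subspaces, and their existence can be checked on a finite open cover \cite[9.7, 9.8]{Park}.
\end{enumerate}

\section{Static log schemes}\label{sec:static}

This section isolates a finite set of points that controls the associated points of all subdivisions.

Let $X$ be charted. Over the affine toric scheme of an $n$-dimensional cone, there are \emph{coordinates} $x_1,\dots,x_n$, which form a chart $P=\N^n$. Their common zero scheme is the \emph{stratum} of the cone, and its points have \emph{rank} $r(x)=n$. A point is \emph{stratum-generic} if it is a generic point of its stratum. These notions also apply to schemes over $X$. A morphism of charted log schemes preserves points of rank zero, and it preserves generizations inside a stratum.

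The morphism $X_\Sigma\to X$ is proper and surjective. Its restriction over a stratum is flat, since a monoid ring modulo a monomial ideal is free over $\Z$. Each stratum $S'$ of $X_\Sigma$ is a trivial torus bundle over a stratum $S$ of $X$, of relative dimension $r(S)-r(S')$. For each $S$, some $S'\to S$ is an isomorphism of schemes.

\begin{definition}
Let $\cF$ be a coherent sheaf on $X$. It is \emph{t-flat} if $\depth\cF_x\geq r(x)$ for all $x$, and \emph{static} if $\depth\cF_x\geq r(x)-1$ for all $x$. A point $x$ is \emph{critical} if $\depth\cF_x<r(x)$. It is \emph{log associated} if it is critical or associated. We apply these words to $X$ when $\cF=\cO_X$.
\end{definition}

An associated point of positive rank is critical. Let $X$ be static and let $X'\to X$ be strict and flat. By additivity of depth, $X'$ is static, and its critical (resp.\ log associated) points are the associated points of the fibers over the critical (resp.\ log associated) points of $X$.

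\begin{lemma}\label{koszul}
Let $X=\Spec A$ have coordinates $x_1,\dots,x_n$, put $P=\N^n$, and let $M$ be a static module.
\begin{enumerate}
\item For $\emptyset\neq J\subset\{1,\dots,n\}$, the Koszul homology $H_i(x_J;M)$ vanishes for $i\geq2$. The associated points of $H_1(x_J;M)$ are the points of $V(x_J)$ at which $M$ has depth $|J|-1$. As $J$ varies, these are exactly the critical points, which are therefore finite in number.
\item For a nonempty ideal $I\subset P$, put $M_I:=M\otimes_{\Z[P]}\Z[I]$. Then $\Tor^{\Z[P]}_i(M,\Z[I])=0$ for $i>0$, and every associated point of $M_I$ is log associated for $M$. If $M$ is t-flat, then $M_I\to M$ is injective.
\item If $P\to Q$ is an injective homomorphism of fs monoids, then the $\Z[P]$-module $\Z[Q]$ is a filtered union of finite direct sums of modules isomorphic to some $\Z[I]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Localize at a point of $V(x_J)\cap\Supp M$. All points of $V(x_J)$ have rank at least $|J|$, so $(x_J)$ contains an $M$-regular sequence $a$ of length $|J|-1$ \cite[1.2.10]{BH}. By \cite[1.6.16]{BH}, we have $H_i=0$ for $i\geq2$ and $H_1\simeq\Hom(A/(x_J),M/aM)$. The maximal ideal is associated to the last module if and only if $M/aM$ has depth zero.

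(2) The module $\Z[P]/\Z[I]$ has a finite filtration with quotients $\Z[P]/(x_J)$. By (1), its $\Tor_i$ with $M$ vanishes for $i\geq2$, and its $\Tor_1$ has a filtration by submodules of the $H_1(x_J;M)$. This $\Tor_1$ is the kernel of $M_I\to M$.

(3) Split a finitely generated $P$-subset of $Q$ according to the cosets of $P^\gp$. Each piece is a translate of an ideal of $P$.
\end{proof}

\begin{lemma}\label{subdivision}
Let $\cF$ be static. Then every exact sequence $0\to\cF''\to\cF'\to\cF\to0$ remains exact on $X_\Sigma$, and $\cF_\Sigma$ is static. Its critical points are the generic points of the fibers of the torus bundles $S'\to S$ over the critical points of $\cF$. In particular, $\cF_\Sigma$ is t-flat if $\cF$ is.
\end{lemma}
\begin{proof}
Locally $\cF$ is given by a module $M$, the stratum $S$ is $V(x_1,\dots,x_n)$, and $S'$ is the closed stratum of the chart of a monoid $Q=\N^m\times Q^*$ with $P\subset Q\subset P^\gp$. Let $y_1,\dots,y_m$ be its coordinates. Lemma \ref{koszul}(2),(3) give $\Tor_i^{\Z[P]}(M,\Z[Q])=0$ for $i>0$. This proves the first claim, and it shows
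\[
H_i(y;M\otimes_{\Z[P]}\Z[Q])\simeq\Tor_i^{\Z[P]}(M,\Z[Q^*])\simeq H_i(x;M)\otimes_\Z\Z[Q^*].
\]
The vanishing for $i\geq2$ shows that $\cF_\Sigma$ is static. For the critical points, take $i=1$ and use Lemma \ref{koszul}(1).
\end{proof}

Let $\cF^\flat_\Sigma$ be the quotient of $\cF_\Sigma$ by the sections supported at points of positive rank. The next result is proved in Appendix \ref{sec:appendix}; compare \cite[Corollary 3.3.5]{Tho} and \cite[Theorem 2.4.2]{DHKMS}.

\begin{theorem}[Gabber, Thompson]\label{flattening}
Let $\cF$ be a coherent sheaf on a charted log scheme. For $\Sigma\gg0$, the sheaf $\cF^\flat_\Sigma$ is t-flat and $\cF_\Sigma$ is static.
\end{theorem}

\begin{lemma}\label{specialization}
Let $X$ be static, and let $C$ be the reduced closure of a critical point $\eta$. Every stratum-generic point $e$ of $C$ is critical for $X$ and satisfies $\dim\cO_{C,e}=r(e)-r(\eta)$.
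\end{lemma}
\begin{proof}
The stratum of $e$ is cut out in $C$ by $r(e)-r(\eta)$ equations, so $\dim\cO_{C,e}\leq r(e)-r(\eta)$. By Ischebeck's inequality \cite[Theorem 17.1]{Mat},
\[
r(e)-1\leq\depth\cO_{X,e}\leq\depth\cO_{X,\eta}+\dim\cO_{C,e}\leq r(e)-1.\qedhere
\]
\end{proof}

\section{Effective log Cartier divisors}\label{sec:cartier}

From now on, $Z$ is a strict closed subscheme of a charted log scheme $X$, and $U:=X-Z$. We describe the objects against which the blow-up is tested.

\begin{definition}
A divided log space over $h_X$ is \emph{admissible} if the pullback of $h_Z$ is an effective log Cartier divisor on it \cite[Definition 9.3]{Park}. A log scheme $Y$ over $X$ is admissible if $h_Y$ is. \emph{The blow-up} means $\Bl_{h_Z}h_X$, the final admissible space.
\end{definition}

\begin{proposition}\label{cartier}
The log scheme $X$ is admissible if and only if $Z_\Sigma$ is an effective Cartier divisor on $X_\Sigma$ for $\Sigma\gg0$. If $X$ is static and $Z$ is locally principal, this holds if and only if $Z$ contains no log associated point.
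\end{proposition}
\begin{proof}
If $X$ is admissible, then $Z$ is an effective log Cartier divisor on a dividing Zariski cover of $X$ \cite[Lemma 9.9]{Park}. So $Z_\Sigma$ is Cartier for $\Sigma\gg0$ by (P2).

Now let $X$ be static and $Z$ locally principal. For $\Sigma\gg0$, every nonzero cone of $\Delta$ has a ray of $\Sigma$ in its relative interior. By Lemma \ref{subdivision}, every critical point of $X$ is then the image of a critical point of rank one, which is an associated point of $X_\Sigma$. Points of rank zero are not changed by subdividing. Hence $Z$ contains no log associated point if $Z_\Sigma$ is Cartier.

Conversely, assume that $Z=V(f)$ contains no log associated point of $X=\Spec A$. A log smooth $X$-scheme is, \'etale locally, \'etale over $A\otimes_{\Z[P]}\Z[Q]$ for an injective $P\to Q$ \cite[Theorem IV.3.3.1]{Ogus}. By Lemma \ref{koszul}(2),(3), $f$ is a nonzerodivisor on this ring. So $X$ is admissible. The converse in the first assertion follows by applying this to a static $X_\Sigma$.
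\end{proof}

In particular, admissibility is preserved by strict flat base change. Every admissible space is covered by open subspaces $h_Y$, where $Y$ is a static log scheme over $X$ on which $Z$ is a Cartier divisor containing no log associated point.

\begin{lemma}\label{reduction}
Let $X'$ be either the ordinary blow-up of $X$ along $Z$, or the schematic closure of $U_\Sigma$ in some $X_\Sigma$. Every admissible space over $h_X$ factors uniquely through $h_{X'}$.
\end{lemma}
\begin{proof}
For $Y$ as above, every subdivision of $Y$ has exactly one $X$-morphism to $X'$, provided in the second case that it maps to $X_\Sigma$. Use (P1) and glue.
\end{proof}

By (P2), (P4), Lemma \ref{reduction} and Theorem \ref{flattening}, the existence problem for any closed immersion of divided log spaces reduces to the case where $X$ is static and $Z$ is locally principal. \emph{Until the end of Section \ref{sec:existence}, we assume that $Z$ is locally principal.}

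\begin{definition}
A point of a charted log scheme over $X$ is \emph{active} if it has a generization in its own stratum that lies outside $Z$. For a stratum $S$ of $X$, let $S^\circ$ be the reduced closure of $S-Z$ in $S$; it consists of the active points of $S$. Let $X^\flat$ be the schematic closure in $X$ of the rank zero locus of $U$. We put
\[
D(X):=X^\flat\amalg\coprod_SS^\circ.
\]
\end{definition}

Morphisms over $X$ preserve active points, and $D(X_\Sigma)\to X$ factors through $D(X)$. Each $S^\circ$ is admissible, because $S^\circ_\Sigma\to S^\circ$ is flat. By Theorem \ref{flattening}, $X^\flat$ is t-flat after replacing $X$ by a subdivision. Then $(X_\Sigma)^\flat=(X^\flat)_\Sigma$, and $D(X)$ is admissible.

\begin{lemma}\label{active}
Let $X$ be static and admissible. Let $C\to X$ be a finite morphism from an integral scheme whose generic point maps to a critical point $\eta$. Then every point of $C$ is active.
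\end{lemma}
\begin{proof}
Let $c\in C$ lie over $x$, and put $\wh X:=\Spec\wh\cO_{X,x}$. Let $\zeta$ be a generic point of $\Spec\wh\cO_{C,c}$. Its image in $\wh X$ is an associated point of the module $\cO_C\otimes\cO_{\wh X}$. It is therefore an associated point of the fiber over $\eta$, so it is critical. By Lemma \ref{specialization}, it specializes to a critical point in the closed stratum of $\wh X$. That point lies outside $Z$. Lift it to $\Spec\wh\cO_{C,c}$ by going-up, and take the image in $C$.
\end{proof}

\begin{lemma}\label{recognition}
Let $W\to X$ be a strict monomorphism of finite type that is an isomorphism over $U$. If $D(X)_{\mathrm{red}}\to X$ factors through $W$, then every admissible space factors through $h_W$.
\end{lemma}
\begin{proof}
Let $Y$ be static and admissible. We show that the monomorphism $Y':=Y\times_XW\to Y$ is an isomorphism. We may assume that $Y$ is henselian local, with closed point $y$.

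Every irreducible component of $Y$ contains an integral closed subscheme $D\not\subset Z$ that maps to $D(X)_{\mathrm{red}}$. Indeed, if its generic point has rank zero, take the component itself. Otherwise its generic point is critical, and we take a component of its intersection with the closed stratum. This is not contained in $Z$, by Lemma \ref{specialization}.

Each such $D$ lifts to $Y'$. In particular $Y'$ has a point $y'$ over $y$. Since $Y$ is henselian, $Y'':=\Spec\cO_{Y',y'}$ is open and closed in $Y'$ and finite over $Y$. So it is a closed subscheme of $Y$, and it contains each $D$. Then $Y''-Z$ is an open and closed subscheme of $Y-Z$ meeting every irreducible component, so it equals $Y-Z$. As $Y-Z$ is schematically dense, $Y''=Y$. Thus $Y'\to Y$ has a section.
\end{proof}

\section{Good points}\label{sec:branches}

In this section, $X$ is static and excellent. We formulate the condition that appears in the main theorem.

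\begin{definition}
For a log associated point $\eta\in U$, let $N_\eta$ be the normalization of its reduced closure in $X$. Let $\nu\colon N:=\coprod_\eta N_\eta\to X$ be the resulting finite morphism. A point of $N_\eta$ is \emph{bad} if $\eta$ is critical and the point is a specialization of a stratum-generic point of $N_\eta$ lying in $Z$. All other points are \emph{good}. They form an open subscheme $N^\circ\supset\nu^{-1}(U)$. We consider the condition
\begin{equation}\tag{E}
\text{the projection }N^\circ\times_XN^\circ\to N^\circ\text{ is finite.}
\end{equation}
Equivalently, $N^\circ\times_XN^\circ$ is closed in $N^\circ\times_XN$.
\end{definition}

The formation of $N$ and $N^\circ$ commutes with strict \'etale base change.

\begin{lemma}\label{generic}
Let $\eta\in U$ be critical.
\begin{enumerate}
\item For $e\in N_\eta$ we have $\dim\cO_{N,e}\geq r(e)-r(\eta)$, with equality if and only if $e$ is stratum-generic. In that case $\nu(e)$ is critical.
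\item If $e$ is stratum-generic, then the stratum-generic points of its closure are stratum-generic in $N_\eta$. Hence a point of $N_\eta$ is bad if and only if it lies on an irreducible component of its own stratum that is contained in $Z$. Good points of $N_\eta$ are active.
\item Let $\eta'$ be a critical point of $X_\Sigma$ over $\eta$. The proper surjection $\rho\colon N_{\eta'}\to N_\eta$ preserves stratum-generic points. Hence points over good points are good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Normalization preserves the dimensions of local rings, by the dimension formula. So Lemma \ref{specialization} gives the inequality, and it shows that $\nu(e)$ is critical when equality holds. If $e$ is stratum-generic, Krull's height theorem gives equality. If it is not, apply the inequality to a proper generization in its stratum.

(2) If $e_1$ is stratum-generic in the closure of $e$, then catenarity and the height theorem give $\dim\cO_{N,e_1}\leq\dim\cO_{N,e}+r(e_1)-r(e)$. Apply (1).

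(3) Let $e'$ be stratum-generic and put $e=\rho(e')$. We have $\trdeg(k(e')/k(e))\leq r(e)-r(e')$ and $\trdeg(k(\eta')/k(\eta))=r(\eta)-r(\eta')$. The dimension formula gives
\begin{equation}\label{dimension}
\dim\cO_e\leq\bigl(r(e')-r(\eta')\bigr)+\bigl(r(e)-r(e')\bigr)-\bigl(r(\eta)-r(\eta')\bigr)=r(e)-r(\eta).
\end{equation}
Apply (1) again.
\end{proof}

\begin{lemma}\label{Eactive}
If \textup{(E)} holds, then every active point of $N$ is good.
\end{lemma}
\begin{proof}
Let $c\in N_\eta$ be active, with $\eta$ critical. Choose a generic point $e\notin Z$ of its stratum that specializes to $c$. Then $\xi:=\nu(e)$ is critical. The generic point of $N_\xi$ and the point $e$ define a point of $N^\circ\times_XN^\circ$. By going-up, it specializes to a point of $N_\xi\times_XN_\eta$ over $c$. The first projection of that point lies in the generic stratum of $N_\xi$, so it is good by Lemma \ref{generic}(2). By (E), $c$ is good.
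\end{proof}

\section{Strict models of blow-ups}\label{sec:strict}

The universal property does not say that a blow-up is representable or of finite type. Here we extract some structure from it. Excellence is not needed.

\begin{proposition}\label{strict}
Suppose that the blow-up $\cB$ exists. For $\Sigma\gg0$, it is represented by a strict morphism $\pi\colon W\to X_\Sigma$ such that $W$ is static and $\pi$ is an isomorphism over $U_\Sigma$.
\end{proposition}
\begin{proof}
We may assume that $X^\flat$ is t-flat. Cover $\cB$ by finitely many open subspaces $h_Y$, with $Y$ static and with a morphism $g\colon Y\to X$. We claim that, after subdividing $Y$, the map
\begin{equation}\label{surjective}
\ol\cM^\gp_{X,g(y)}\to\ol\cM^\gp_{Y,y}
\end{equation}
is surjective for all $y$. Subdivisions themselves have this property.

Let $Y'\subset Y$ be either $Y-Z$ or the complement of the closure of the critical points. Put $T:=U$ in the first case and $T:=X^\flat$ in the second. Then $Y'\to X$ factors through $T$; in the second case this is because the associated points of $Y'$ have rank zero and lie outside $Z$. Since $T$ is admissible, the inclusion $h_{Y'}\to\cB$ factors through $h_T$. So the identity of $h_{Y'}$ factors through an open subspace of $h_T$. By (P1) and (P2), a sufficiently fine subdivision $Y''\to Y'$ factors, over $X$, through an open subscheme of a subdivision of $T$. It follows that \eqref{surjective} is surjective on $Y''$.

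Subdivide $Y$ accordingly. By Lemmas \ref{subdivision} and \ref{specialization}, any point $y$ not covered by the two cases has a critical generization $y_1$ in its stratum. Then $y_1\notin Z$. Since $\ol\cM_{Y,y}=\ol\cM_{Y,y_1}$ and $\ol\cM_{X,g(y)}\to\ol\cM_{X,g(y_1)}$ is surjective, the claim follows.

An exact morphism for which \eqref{surjective} is surjective is strict. By (P3), we may thus assume that all members $Y$ of the cover are strict over $X_\Sigma$, and we use $\Sigma$ as their common fan. For $\Sigma\gg0$, their overlaps are open subschemes by (P2). By (P1), the transition isomorphisms and the cocycle conditions are then realized on log schemes for $\Sigma\gg0$. Gluing gives $W$. The last two properties hold for $\Sigma\gg0$ by Theorem \ref{flattening}, (P4) and (P1).
\end{proof}

By Lemma \ref{reduction}, the proposition also holds if $Z$ is not locally principal.

\begin{definition}
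The blow-up is \emph{of finite type} (resp.\ \emph{proper}) if $\pi$ is so for $\Sigma\gg0$. Two log schemes representing the same space have a common dividing cover \cite[Lemma 3.7]{Park}. So this condition is independent of the chart and local on $h_X$, and it makes sense for any closed immersion of divided log spaces.
\end{definition}

A blow-up of finite type commutes with every strict flat base change $X'\to X$, since $W\times_XX'$ is noetherian and admissible.

\begin{lemma}\label{section}
Assume that $X^\flat$ is t-flat and that Proposition \ref{strict} holds with $X_\Sigma=X$. Let $S$ be a stratum of $X$.
\begin{enumerate}
\item The morphism $\pi^{-1}(S)^\circ\to S^\circ$ is an isomorphism. We write $s$ for its inverse, so that $s(x)$ is the only active point of $W$ over $x\in S^\circ$.
\item For $\Sigma\gg0$, there is an $X$-morphism $X^\flat_\Sigma\to W$, and it sends every point over $x\in S^\circ$ to $s(x)$.
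\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both sides are admissible. For $\Sigma\gg0$, the universal property gives an $X$-morphism $S^\circ_\Sigma\to W$ whose composition with $\pi^{-1}(S)^\circ_\Sigma\to S^\circ_\Sigma$ is the natural morphism. Its image lies in $\pi^{-1}(S)^\circ$, because the complement of $Z$ is dense in $S^\circ_\Sigma$. Restricting it to a stratum of $X_\Sigma$ that maps isomorphically to $S$ gives the inverse.

(2) Existence follows from the admissibility of $X^\flat$. For the second claim, shrink $X$ so that $S$ is closed. Choose $\Sigma$ such that $(X^\flat\cap S^\circ)_\Sigma$ is static, and define $T\subset X_\Sigma$ by the exact sequence
\[
0\to\cO_T\to\cO_{X^\flat_\Sigma}\oplus\cO_{S^\circ_\Sigma}\to\cO_{(X^\flat\cap S^\circ)_\Sigma}\to0.
\]
This stays exact under further subdivision, so $T$ is admissible by Proposition \ref{cartier}. After refining $\Sigma$, the morphisms from $X^\flat_\Sigma$ and $S^\circ_\Sigma$ are therefore restrictions of one morphism $T\to W$.
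\end{proof}

\section{Proper blow-ups}\label{sec:proper}

We now determine when the process of discarding components inside $Z$ stops. Write $\wh X_z:=\Spec\wh\cO_{X,z}$.

\begin{proposition}\label{finiteness}
Let $X$ be static. Assume that for every $z\in Z$ and every critical point $\fp$ of $\wh X_z-Z$, the closure of $\fp$ contains a point of the closed stratum other than $z$. Then for $\Sigma\gg0$, the schematic closure of $U_\Sigma$ in $X_\Sigma$ is admissible. It represents the blow-up, which is therefore proper.
\end{proposition}
\begin{proof}
If the closure is static and admissible for one $\Sigma$, then its pullback to any refinement is the corresponding closure. So the question is local, and we may assume that $X$ is affine and $Z=V(f)$. The last sentence of the statement follows from Lemma \ref{reduction}.

\emph{Step 1: an $\Ext$ module.} Let $z\in Z$ be critical, of rank $r$, and put $A:=\wh\cO_{X,z}$. By Cohen's theorem, $A$ is a quotient of a regular local ring $R_0$, say of dimension $d$. Put $R:=R_0[[T_1,\dots,T_r]]$, with coordinates $T_i$, and send $T_i$ to the coordinate $x_i\in A$. Since $\depth A=r-1$, there is a free $R$-resolution $F_\bullet$ of $A$ of length $d+1$. Put $E:=\Ext^{d+1}_R(A,R)$. At a nonmaximal prime $\fq\supset(T_1,\dots,T_r)$, we have $\pd A_\fq\leq\hgt\fq-(r-1)\leq d$. So $\Supp E$ meets the closed stratum only in $z$. By hypothesis, every critical point of $\Spec A$ in $\Supp E$ lies in $Z$.

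Choose $\Sigma$ such that $E_\Sigma$ is static and $E^\flat_\Sigma$ is t-flat, for each of the finitely many $z$.

\emph{Step 2: a power of $f$ kills it after subdividing.} Let $z'\in X_\Sigma$ be a critical point over $z$, of rank $r'\geq1$. Let $(R',\fm')$ be the local ring of $(\Spec R)_\Sigma$ at $z'$. It is t-flat, and its closed stratum is the localization of a Laurent polynomial ring over $R_0$ at the extension of the maximal ideal. So $R'$ is regular of dimension $d+r'$. Put $A':=A\otimes_RR'$ and $E':=E\otimes_RR'$. As $R$ and $A$ are static, $F'_\bullet:=F_\bullet\otimes_RR'$ resolves $A'$. Hence $E'=\Ext^{d+1}_{R'}(A',R')$.

Let $\fp'$ be a minimal prime of $\Supp E'$. Then $\pd A'_{\fp'}=d+1$, and so
\[
\dim R'/\fp'=r'-1-\depth A'_{\fp'}.
\]
On the other hand, $\dim R'/\fp'\geq\depth E'\geq r'-1$ by \cite[1.2.13]{BH}. Thus $\depth A'_{\fp'}=0$. If $\fp'$ had rank zero, it would be associated to $E^\flat_\Sigma$, which would give $\dim R'/\fp'\geq r'$. So $\fp'$ is critical for $A'$. Its image in $\Spec A$ is critical and lies in $\Supp E$, so $f\in\fp'$ by Step 1. Hence $f^aE'=0$ for some $a$.

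\emph{Step 3: a uniform bound.} Let $I\subset\N^{r'}$ be a nonempty ideal. By Lemma \ref{koszul}(2), $F'_\bullet\otimes_{R'}IR'$ resolves $A'_I$. The module $R'/IR'$ is filtered by quotients of $R'$ by subsets of the coordinates, so its depth is at least $d$. Hence $\depth IR'\geq d+1$. With $H:=H^{d+1}_{\fm'}(IR')$, dimension shifting gives an injection
\[
H^0_{\fm'}(A'_I)\hookrightarrow\ker(F'_{d+1}\otimes H\to F'_d\otimes H)=\Hom_{R'}(E',H).
\]
The homomorphism $\cO_{X_\Sigma,z'}\to A'$ is flat and local, and its closed fiber is a field. Therefore $f^a$ kills $H^0_{z'}((\cO_{X_\Sigma,z'})_I)$ for all $I$.

Now let $\Spec G$ be an affine open of $X_\Sigma$ with coordinates. Let $\fq_1,\dots,\fq_b$ be its log associated points in $Z$. After enlarging $a$, the element $f^a$ kills $H^0_{\fq_j}((G_I)_{\fq_j})$ for all $j$ and $I$. We have just shown this for critical $\fq_j$, and at points of rank zero the module does not depend on $I$.

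If $0\neq m\in G_I$ is killed by a power of $f$, then any generic point of its support is some $\fq_j$, by Lemma \ref{koszul}(2). That point is not in the support of $f^am$. Repeating this, we get $f^{ab}m=0$. By Lemma \ref{koszul}(3), there is thus one integer $k$ such that $f^k$ kills the $f$-power torsion of $\cO_{X_{\Sigma'}}$ for all refinements $\Sigma'$ of $\Sigma$.

\emph{Step 4: conclusion.} The closure of $U_{\Sigma'}$ has structure sheaf isomorphic to $f^k\cO_{X_{\Sigma'}}$. Choose $\Sigma'$ such that $(\cO_X/f^k)_{\Sigma'}$ is static. By Lemma \ref{subdivision}, the formation of $f^k\cO_{X_{\Sigma'}}$ commutes with further subdivision. So $f$ is a nonzerodivisor on every subdivision of the closure, and Proposition \ref{cartier} applies.
\end{proof}

\begin{proposition}\label{proper}
Let $X$ be static and excellent. The blow-up exists and is proper if and only if $N^\circ=N$. In this case the hypothesis of Proposition \ref{finiteness} holds.
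\end{proposition}
\begin{proof}
Suppose that $W\to X_\Sigma$ is proper, and let $\eta\in U$ be critical. Choose a critical point $\eta'\in U_\Sigma\subset W$ over $\eta$ with the same residue field. The reduced closure of $(\eta,\eta')$ in $N_\eta\times_XW$ is finite over $W$ and surjects onto $N_\eta$. By Lemma \ref{active}, all points of $N_\eta$ are active. So no stratum-generic point lies in $Z$.

Conversely, assume $N^\circ=N$, and let $z$ and $\fp$ be as in Proposition \ref{finiteness}. The formal fibers of $X$ are regular, so $\fp$ is a generic point of the fiber over a critical point $\eta\in U$. Hence the closure of $\fp$ is the image of the integral scheme $\Spec\wh\cO_{N,c}$ for some $c\in N_\eta$ over $z$. The point $c$ is not stratum-generic, so the closed stratum of this scheme has positive dimension. So does its image under the finite morphism to $\wh X_z$.
\end{proof}

\section{Existence of blow-ups}\label{sec:existence}

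We first prove that (E) is sufficient, then that it is necessary, and finally we pass from complete local rings to general log schemes.

\begin{proposition}\label{sufficient}
Let $X$ be static and excellent. If \textup{(E)} holds, then the blow-up is represented by a strict monomorphism $W\to X_\Sigma$ of finite type.
\end{proposition}
\begin{proof}
\emph{Step 1: local construction.} Let $x\in\nu(N^\circ)$. Since $\nu$ is finite, there is an affine \'etale neighborhood $(X_x,x)$ with a decomposition
\[
N\times_XX_x=N^+\amalg N^-
\]
such that the points of $N^+$ over $x$ are exactly the good ones. The bad points of $N^+$ form a closed set. By (E), after removing its image from $X_x$, the points of $N^+\times_{X_x}N^-$ with good second projection also form a closed set. Neither set has a point over $x$. After shrinking $X_x$, we may therefore assume that $Z$ is principal and that
\begin{equation}\label{fibers}
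\text{over every point of $\nu(N^+)$, the good points are exactly those of $N^+$.}
\end{equation}
All points over $U$ are good. So $X_x-Z$ is the disjoint union of the open and closed subsets $U^\pm:=\nu(N^\pm)-Z$. Let $Y_x$ be the schematic closure of $U^+$ in $X_x$. Its underlying set is $\nu(N^+)$.

\emph{Step 2: gluing.} Consider the pullbacks of $Y_x$ and $Y_{x'}$ to $X_x\times_XX_{x'}$. Over a common point, the two pullbacks of $N^+$ have the same fiber by \eqref{fibers}. They are open and closed in a finite scheme, so they agree over a neighborhood of that point. Hence the pullbacks of $Y_x$ and $Y_{x'}$ agree there too. It follows that $Y_x\times_XY_{x'}$ is \'etale over both factors.

The quotient $X^\circ$ of $\coprod_xY_x$ by this \'etale equivalence relation is an algebraic space with a monomorphism to $X$. It is of finite type, because the open images of finitely many $N^+$ cover $N^\circ$. Being separated and quasi-finite over $X$, it is a scheme \cite[Tag 03XX]{Stacks}. The morphism $X^\circ\to X$ is an isomorphism over $U$.

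\emph{Step 3: factorization.} Let $D$ be $X^\flat_{\mathrm{red}}$ or some $S^\circ$. Let $\zeta$ be a generic point of $D$ specializing to $x\in D$. Any point of $N$ over $\zeta$ specializes to a point $c$ over $x$. Either $c$ lies on a component $N_\eta$ with $r(\eta)=0$, or $c$ is active. So $c$ is good by Lemma \ref{Eactive}, and $x\in\nu(N^\circ)$.

The same argument on $X_x$ shows that the generic points of $D\times_XX_x$ specializing to $x$ lie in $U^+$. Hence $D\times_XX_x$ is contained in $Y_x$ near $x$. Factoring through a monomorphism is an \'etale local property, so $D$ factors through $X^\circ$. By Lemma \ref{recognition}, every admissible space factors through $h_{X^\circ}$.

\emph{Step 4: admissibility.} Write $U^+=X_x-V(g)$. For the pair $(X_x,V(g))$, the scheme $N$ is $N^+$. All its points are good, since $V(g)$ and $Z$ have the same preimage set in $N^+$. By Propositions \ref{proper} and \ref{finiteness}, the schematic closure of $U^+_\Sigma$ in $(X_x)_\Sigma$ is static and has no log associated point in $V(g)\supset Z$, for $\Sigma\gg0$. Finitely many of these closures form an \'etale cover of the schematic closure $W$ of $U_\Sigma$ in $X^\circ_\Sigma$. So $W$ is admissible. It represents the blow-up by Step 3 and Lemma \ref{reduction}.
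\end{proof}

\begin{lemma}\label{ZMT}
In the situation of Lemma \ref{section}, let $X$ be static and excellent. Let $c\in N_\eta$ be active, with $\eta$ critical. Then $c$ is good, and $\Spec\cO_{N,c}\to X$ lifts to a morphism to $W$ whose image consists of active points.
\end{lemma}
\begin{proof}
Let $C$ be the reduced closure of $(\eta,\eta)$ in $N_\eta\times_XW$. It is finite over $W$, and it agrees with $N_\eta$ over $U$. All its points are active by Lemma \ref{active}. Let $D\not\subset Z$ be a reduced irreducible component of the stratum through $c$, with generic point $e$. The morphism $(\mathrm{id},s\nu)$ is a section $D\to C$. Let $c'$ be the image of $c$, and consider the birational local inclusion
\[
A:=\cO_{N,c}\subset A':=\cO_{C,c'}.
\]
The section and the catenarity of $A$ give
\[
\dim A'\geq\dim\cO_{N,e}+\dim\cO_{D,c}=\dim A.
\]
A point of $C$ over $c$ maps to an active point of $W$ over $x:=\nu(c)$, hence to $s(x)$. Since $k(s(x))=k(x)$, the only such point is $c'$, and $k(c')=k(c)$. Thus $A'/\fm_AA'$ has finite length over $A$, and $\wh{A'}$ is finite over $\wh A$.

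By excellence, $\wh A$ is a normal domain. The inequality of dimensions gives a prime $\fq$ of $\wh{A'}$ such that $\wh A\to\wh{A'}/\fq$ is injective. If $p/q\in A'$ with $p,q\in A$, then its image in $\wh{A'}/\fq$ is integral over $\wh A$. So $p\in q\wh A\cap A=qA$. Hence $A'=A$, which gives the lift. Every generization of $c$ is now active, so none of them is a stratum-generic point in $Z$.
\end{proof}

\begin{proposition}\label{necessary}
Let $X$ be static and excellent. If the blow-up exists, then \textup{(E)} holds.
\end{proposition}
\begin{proof}
Choose a subdivision $X'$ of $X$ and $W\to X'$ to which Lemma \ref{section} applies. For a critical point $\eta\in U$, choose a critical point $\eta'\in X'$ over it with the same residue field. The morphism $\rho\colon N_{\eta'}\to N_\eta$ is proper and birational with normal target, so its fibers are connected.

\emph{Step 1: active points of $N_\eta$ are good.} Suppose that $c$ is active and bad. Let $\Phi$ be the finite set of stratum-generic points of $N_{\eta'}$ that lie over the stratum of $c$. Let $F_1$ and $F_2$ be the closures of $\Phi\cap Z$ and $\Phi-Z$. They cover $\rho^{-1}(c)$. Every generic point of the stratum of $c$ lies in $\rho(\Phi)$. By Lemma \ref{generic}(2) and properness, both $F_1$ and $F_2$ meet $\rho^{-1}(c)$. So they have a common point $c'$ over $c$, and $c'$ is bad.

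Choose $e'\in\Phi-Z$ specializing to $c'$. Choose a stratum-generic point $e''$ of the closure of $e'$ that specializes to $c'$ inside its stratum. By Lemma \ref{generic}(2),(3), both $\rho(e')$ and its specialization $\rho(e'')$ are generic points of the stratum of $c$. So they are equal, and $e''\notin Z$. Thus $c'$ is active and bad, contradicting Lemma \ref{ZMT}.

\emph{Step 2: lifting a valuation.} The open subset $N^\circ\times_XN^\circ$ of $N^\circ\times_XN$ is closed if it is stable under specialization. So let $V$ be a valuation ring with fraction field $K$, and let
\[
a\colon\Spec V\to N^\circ,\qquad b\colon\Spec V\to N_\eta
\]
be morphisms of schemes that agree over $X$, with $b(\Spec K)$ good. We must show that $b$ sends the closed point to a good point. We may assume that $\eta$ is critical. Then $b(\Spec K)$ is active, so $\Spec K$ maps to $S^\circ$ for some stratum $S$ of $X$.

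We claim that, after extending $V$, the morphism $\Spec V\to X$ has a lift $w\colon\Spec V\to W$ that sends $\Spec K$ to an active point. If $a$ lands in a component given by a critical point, lift $a$ along the corresponding $\rho$. The closed point goes to a good point by Lemma \ref{generic}(3), and Lemma \ref{ZMT} gives $w$. Otherwise $\nu a$ factors through $X^\flat$. Lift it along the proper surjection $(X')^\flat_\Sigma\to X^\flat$ and apply Lemma \ref{section}(2). This is allowed because points of $X'$ over active points are active, strata being torus bundles. The claim follows. Thus $w|_{\Spec K}$ factors through $s\colon S'^\circ\to W$ for a stratum $S'$ of $X'$ over $S$.

\emph{Step 3: conclusion.} Let $D\not\subset Z$ be a reduced irreducible component of the stratum of $N_\eta$ through $b(\Spec K)$. The integral scheme $D\times_SS'$ maps to $N_\eta\times_XW$ by means of $s$. Let $C$ be the reduced closure of its image. Then $C$ is finite over $W$, and its generic point maps to a critical point by Lemmas \ref{generic}(1) and \ref{subdivision}. The morphism $(b,w)$ sends $\Spec K$ into $C$, so it factors through $C$. By Lemma \ref{active}, it sends the closed point to an active point. Hence so does $b$, and Step 1 finishes the proof.
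\end{proof}

\begin{theorem}\label{main}
Let $X$ be a static log scheme, and let $Z$ be a locally principal strict closed subscheme.
\begin{enumerate}
\item Assume that $X$ is excellent. Then $\Bl_{h_Z}h_X$ exists if and only if \textup{(E)} holds, and it is then of finite type. It exists and is proper if and only if $N^\circ=N$.
\item In general, $\Bl_{h_Z}h_X$ exists and is of finite type (resp.\ proper) if and only if $\wh X_z$ satisfies \textup{(E)} (resp.\ $N^\circ=N$) for every $z\in Z$.
\end{enumerate}
A blow-up of finite type (resp.\ a proper blow-up) is represented by a strict monomorphism of finite type (resp.\ a strict closed immersion) $W\to X_\Sigma$.
\end{theorem}
\begin{proof}
Part (1) combines Propositions \ref{proper}, \ref{sufficient} and \ref{necessary}. In (2), the conditions are necessary by (1), since $\wh X_z$ is excellent and blow-ups of finite type commute with flat base change. If $N^\circ=N$ for every $\wh X_z$, then Proposition \ref{finiteness} applies, because good points on critical components are active.

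It remains to assume (E) for every $\wh X_z$ and to represent the blow-up by a monomorphism of finite type. By (P4) and Proposition \ref{strict}, there is a largest open subscheme $O\supset U$ over which this is possible, say by $W_O\to O_\Sigma$. Suppose that $X-O$ has a generic point $z$, and put $X_z:=\Spec\cO_{X,z}$. Proposition \ref{sufficient} gives a monomorphism $\wh W\to(\wh X_z)_\Sigma$ of finite type representing the blow-up of $\wh X_z$. For $\Sigma\gg0$, it agrees with the pullback of $W_O$ away from $z$, by flat base change and (P1).

We use formal gluing \cite[Th\'eor\`eme 1.1]{MB}. It says that a quasi-coherent sheaf on $(X_z)_\Sigma$ is the same as a pair of such sheaves on $(\wh X_z)_\Sigma$ and $(X_z-z)_\Sigma$ with an isomorphism over $(\wh X_z-z)_\Sigma$. Our monomorphisms are quasi-affine, so each is an open subscheme of the relative spectrum of the direct image of its structure sheaf. These algebras glue. We obtain an affine $(X_z)_\Sigma$-scheme $G$ such that $\wh W$ is open in $G\times_{X_z}\wh X_z$. This open set is the preimage of a subset of $G$: away from $z$ this holds by construction, and over $z$ the projection is bijective. By faithful flatness, it descends to an open subscheme of $G$. The latter is a monomorphism of finite type over $(X_z)_\Sigma$ and an isomorphism over $U$. Spread it out to a morphism $W\to O'_\Sigma$ with the same properties, where $O'$ is a neighborhood of $z$.

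Refine $\Sigma$ so that $W$ is static and $D:=D(O'_\Sigma)$ is admissible. Since $\wh W$ is admissible, the finitely many log associated points of $W$ in $Z$ do not lie over $X_z$. So $W$ is admissible after shrinking $O'$. Moreover $D\times_X\wh X_z$ is admissible, so its pullback to some refinement $\Sigma'$ factors through $\wh W$. By descent and spreading out, $D_{\Sigma'}$ factors through $W$ after shrinking $O'$ again. Then so does $D(O'_{\Sigma'})$. By Lemma \ref{recognition}, $W_{\Sigma'}$ represents the blow-up of $O'$. This contradicts $z\notin O$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section, centers are no longer assumed to be locally principal. We first determine the spaces in which every center can be blown up.

\begin{theorem}\label{allcenters}
Let $\cX$ be a divided log space. Choose a finite open cover by spaces $h_{X_i}$ with $X_i$ static.
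\begin{enumerate}
\item If all critical points of the $X_i$ have rank one, then every closed immersion into an open subspace of $\cX\times\A^n$, $n\geq0$, has a proper blow-up. Otherwise some closed immersion into an open subspace of $\cX\times\A^1$ has no blow-up.
\item If the $X_i$ are t-flat, then for every log smooth $\cY\to\cX$, every closed immersion into $\cY$ has a proper blow-up. Otherwise some closed immersion into some log smooth $\cY\to\cX$ has no blow-up.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The rank condition passes to products with $\A^n$, to subdivisions and to open subschemes. So for the first claim, consider a strict closed subscheme $Z$ of a static $X$ satisfying it. By Lemma \ref{specialization}, all points in the closure of the critical points have rank one. Let $\wt X$ be a static subdivision of the ordinary blow-up. A critical point $\fp\notin Z$ of a complete local ring of $\wt X$ lies over a critical point of $X$. So $\fp$ and the closed point both have rank one, and $\fp$ itself lies in the closed stratum. Proposition \ref{finiteness} applies.

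Now suppose that some $X_i$ has a critical point of rank at least two. Subdivide so that its cone has a ray in its relative interior. By Lemma \ref{subdivision}, we obtain a critical point $\eta$ of rank one specializing to a point $z$ of higher rank. Let $X$ be an affine neighborhood of $z$ with a coordinate $x$ that vanishes at $z$ but not at $\eta$. We show that
\[
Z:=V(x,t)\subset X\times\A^1
\]
has no blow-up, where $t$ is the variable of $\A^1$.

Suppose that it has one, given by $W\to X_\Sigma\times\A^1$ as in Proposition \ref{strict}. The log scheme $T:=\Spec k(z)[t]$ is admissible, since $T_\Sigma\to T$ is flat. So for $\Sigma\gg0$ there is a morphism $T_\Sigma\to W$ over $X_\Sigma\times\A^1$. Choose a critical point $\eta'\in X_\Sigma$ over $\eta$ and a specialization $z'$ of it over $z$. Let $w\in W$ be the image of $(z',0)\in T_\Sigma$.

The generic points of $\{\eta'\}\times\A^1$ and $\{z'\}\times\A^1$ lie outside $Z$, so they are points of $W$. The first is critical and specializes to the second, which specializes to $w$. Let $C\subset W$ be the reduced closure of the first. The ideal $(x,t)$ is principal at $w$. It is not generated by $x$, because $x=0$ on $T_\Sigma$. So $t$ divides $x$ at $w$. Let $e$ be a height one prime of $\cO_{C,w}$ containing $t$. Then $x$ vanishes at $e$ but not on $C$, so $e$ is stratum-generic in $C$. By Lemma \ref{specialization}, $e$ is a critical point of $W$ in $Z$. This contradicts Proposition \ref{cartier}.

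(2) Assume that the $X_i$ are t-flat. By \cite[3.11, 4.10, 6.4]{Park} and Theorem \ref{flattening}, $\cY$ is covered by spaces $h_Y$ with $Y$ static and log smooth over some $X_i$. Each $Y_\Sigma$ is, \'etale locally, \'etale over a ring $A\otimes_{\Z[P]}\Z[Q]$ with $A$ t-flat and $P\to Q$ injective. By Lemma \ref{koszul}(2),(3), this ring embeds in $A\otimes_{\Z[P]}\Z[Q^\gp]$. So the associated points of every $Y_\Sigma$ have rank zero. By Lemma \ref{subdivision}, $Y$ has no critical point, and (1) applies.

If $\eta\in X_i$ is critical, then $(\eta,0)$ is a critical point of rank at least two on the static log scheme $X_i\times\A_\N$. Here $\A_\N$ is the affine line with its toric log structure. Apply the second half of (1) to it.
\end{proof}

The first half of (2) applies to schemes with trivial log structure. It also applies to log regular schemes: their subdivisions are log regular \cite{Kato}, so the coordinates on a smooth subdivision are part of a regular system of parameters.

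For a given center, properness can be tested on $X$ itself. Write $\ell(J)$ for the analytic spread of an ideal $J$ in a local ring, which is one more than the dimension of the closed fiber of its blow-up.

\begin{corollary}
Let $X$ be static and excellent, and let $Z$ be a strict closed subscheme with ideal $J$. The blow-up exists and is proper if and only if
\[
\ell(J\cO_{C,x})\leq\dim\cO_{C,x}-r(x)+r(\eta)
\]
for every critical point $\eta\notin Z$, with reduced closure $C$, and every $x\in C\cap Z$.
\end{corollary}
\begin{proof}
Let $\wt C$ be the ordinary blow-up of $C$ along $Z$. By the dimension formula, the inequalities say that $\dim\cO_{\wt C,e}>r(e)-r(\eta)$ for all $e\in\wt C$ over $Z$. Form $N$ on a static subdivision of the ordinary blow-up of $X$. Each critical component of $N$ surjects onto some $\wt C$, and every $\wt C$ occurs.

If the inequalities hold, the computation \eqref{dimension} shows that no stratum-generic point of these components lies over $Z$. So $N^\circ=N$. Conversely, if $N^\circ=N$, then every $e\in\wt C$ over $Z$ is active. A generization $e_1\notin Z$ in its stratum gives
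\[
\dim\cO_{\wt C,e}>\dim\cO_{C,e_1}\geq r(e)-r(\eta)
\]
by Lemma \ref{specialization}. Now use Theorem \ref{main}.
\end{proof}

\begin{example}\label{examples}
Let $S$ be the standard log point over a field $k$, and let $X:=S\times\A_\N\times\A^n$. This is log smooth over $S$. It is $\Spec k[x,t_1,\dots,t_n]$ with coordinates $(0,x)$. It is static, and its critical points are the generic points of $X$ and $V(x)$.
\begin{enumerate}
\item Let $n=0$ and $Z=V(x)$. Then $N=X$ and $N^\circ=X-Z$, so (E) holds. The construction in Proposition \ref{sufficient} gives $\Bl_{h_Z}h_X=h_{X-Z}$. This blow-up is not proper.
\item Let $n=1$ and $Z=V(x,t_1)$. There is no blow-up, by the proof of Theorem \ref{allcenters}(1).
\item Let $n=2$. Write $X=\Spec k[a,b,c]$ with $x=a+b+c$, and let $Z=V(ab,bc,ca)$. Then $Z$ is strict, finite and flat over $S\times\A_\N$, so it is log flat over $S$. The ordinary blow-up is integral with $x\neq0$, hence static, and its generic point is critical. On its normalization, the stratum $V(x)$ is connected by Zariski's connectedness theorem. This stratum has a component not contained in $Z$. It also has a component over the origin, because $ab,bc,ca$ are algebraically independent quadrics and so that fiber has dimension two. Thus some point is active and bad. By Lemma \ref{Eactive} and Theorem \ref{main}, there is no blow-up.
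\end{enumerate}
So over $S$, the log smoothness of the center in \cite[Theorem 9.12]{Park} cannot even be weakened to log flatness.
\end{example}

\appendix
\section{Toric flattening}\label{sec:appendix}

We prove Theorem \ref{flattening}, since we need it without a base field and the thesis \cite{Tho} is not widely available.

\begin{proof}[Proof of Theorem \ref{flattening}]
If $\cF^\flat_\Sigma$ is t-flat near a point, then over that neighborhood its pullback to any refinement $\Sigma'$ is t-flat, and so equals $\cF^\flat_{\Sigma'}$. Being static is also stable under refinement. Hence we may assume that $X=\Spec A$ has a chart $P=\N^n$ and that $\cF$ is given by a module $M$. For a monoid $P\subset Q\subset\Z^n$, put $Q^+:=Q-Q^*$ and
\[
M(Q):=\sum_{q\in Q}x^qM\subset M[1/x_1\cdots x_n].
\]
If $Q$ is the monoid of a cone of $\Sigma$, then $M(Q)$ is the module of sections of $\cF^\flat_\Sigma$ on its chart.

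Call a cone \emph{defective} if its coordinates have nonzero first Koszul homology on $M(Q)$ at some point of its stratum. If a cone of a refinement is defective, then so is the smallest cone of $\Sigma$ containing it. Suppose that every subdivision has a defective cone. An inverse limit of nonempty finite sets is nonempty, so we can choose these cones compatibly. Let $V$ be the union of their monoids $Q$. Then $V^+=\bigcup Q^+$. Also $V\cup-V=\Z^n$, since we can subdivide along any rational hyperplane.

The groups $Q^*$ stabilize to $V^*$. From then on, the modules $M(Q)/Q^+M(Q)$ are successive quotients of the noetherian module $M\otimes_\Z\Z[V^*]$, so they stabilize too. Fix $Q=\N^m\times V^*$ such that
\begin{equation}\label{stable}
M(Q)\cap V^+M(V)=Q^+M(Q).
\end{equation}
Let $y_1,\dots,y_m$ be its coordinates, and let $L$ be the localization of $M(Q)$ at a point of its stratum. The monoid $V$ defines a monomial order $\prec$ on $\N^m$. Put $I:=\N^m-\{0\}$ and $G:=\Z[I]\otimes_{\Z[\N^m]}L$. The kernel of $G\to L$ is $H_1(y;L)$. We show that it vanishes, which is a contradiction.

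For an ideal $J\subset I$, let $G_J$ be the image of $\Z[J]\otimes L$ in $G$. Let $\kappa$ lie in the kernel. Consider a chain of ideals $J_\alpha$ with $\kappa\in G_{J_\alpha}$, and let $J$ be their intersection. For each $j$, some $J_\alpha$ agrees with $J$ in degrees at most $j$, so $\kappa\in G_J+(y)^jG$. By Krull's intersection theorem, $\kappa\in G_J$. Zorn's lemma thus gives a minimal $J$ with $\kappa\in G_J$.

Suppose that $J$ is nonempty. Let $q$ be its least element for $\prec$, and put $J':=J-\{q\}$, which is an ideal. We have $\kappa\in y^q\otimes l+G_{J'}$ for some $l\in L$. Mapping to $L$ gives $y^ql\in\sum_{q'\succ q}y^{q'}L$. By the localization of \eqref{stable}, $l\in(y)L$. So $\kappa\in G_{J'}$, contradicting minimality. Hence $J$ is empty and $\kappa=0$. This proves that $\cF^\flat_\Sigma$ is t-flat for $\Sigma\gg0$.

For the second assertion, embed $X$ strictly in the t-flat log scheme $\Spec A[T_1,\dots,T_n]$, with coordinates $T_i\mapsto x_i$. Choose an exact sequence $0\to K\to F\to M\to0$ there with $F$ finite free. Since $F_\Sigma$ is t-flat, we get an exact sequence $0\to K^\flat_\Sigma\to F_\Sigma\to M_\Sigma\to0$. For $\Sigma\gg0$ the first term is t-flat, and the depth lemma shows that $M_\Sigma$ is static.
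\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.
\bibitem{DHKMS} H.~Dell, X.~Hu, P.~Kennedy-Hunt, K.~Manali Rahul, and M.~Schimpf, \emph{Coherent sheaves in logarithmic geometry}, arXiv:2604.05053.
\bibitem{GR} O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, arXiv:math/0409584.
\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{Kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math., 116 (1994), pp.~1073--1099.
\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{MB} L.~Moret-Bailly, \emph{Un probl\`eme de descente}, Bull. Soc. Math. France, 124 (1996), pp.~559--585.
\bibitem{Nag} M.~Nagata, \emph{Local rings}, Interscience, 1962.
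\bibitem{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.
\bibitem{Park} D.~Park, \emph{Inverting log blowups in log geometry}, Tunis. J. Math., 6 (2024), pp.~405--453. Numbering as in arXiv:2303.10407.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Tho} H.~M. Thompson, \emph{On toric log schemes}, PhD thesis, University of California, Berkeley, 2002.
\bibitem{Tho2} H.~M. Thompson, \emph{Toric singularities revisited}, J. Algebra, 299 (2006); arXiv:math/0305441.
\end{thebibliography}

\end{document}
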